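\documentclass[12pt]{amsart}

\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hvec}{\mathbf{h}}
\newcommand{\gvec}{\mathbf{g}}
\newcommand{\cvec}{\mathbf{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title[$h$-vectors of balls and of simple polyhedra]{$h$-vectors of balls with induced boundary\\ and of simple polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1981, Billera and Lee asked for the possible $h$-vectors of simplicial balls and of unbounded simple polyhedra.
We answer this question, in every dimension, for balls whose boundary is an induced subcomplex,
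and show that each of these vectors also comes from a simple polyhedron.
We also prove the conjecture of Billera and Lee for simple polyhedra of dimension $5$,
the one dimension in which it was undecided.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{simplicial ball} is a finite simplicial complex that triangulates a ball.
It has \textit{induced boundary} if every face whose vertices all lie on the boundary is a boundary face.
For example, deleting a vertex from a flag polytopal sphere leaves a ball with induced boundary.
A simplicial $(d-1)$-ball is \textit{regular} if it arises by deleting a vertex from the boundary complex of a simplicial $d$-polytope.
Regular balls are the regular triangulations of simplicial polytopes, and they are dual to unbounded simple $d$-polyhedra.
Billera and Lee \cite{BL2} raised the problem of finding the face numbers of balls and of regular balls.
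We solve it for balls with induced boundary in all dimensions, and for regular balls when $d=5$.

Throughout, $d\geq 2$ and $m=\lfloor d/2\rfloor$.
If a $(d-1)$-dimensional simplicial complex $\Delta$ has $f_{i-1}$ faces with $i$ vertices,
its \textit{$h$-vector} $h(\Delta)=(h_0,\dots,h_d)$ is given by
$$\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_{i-1}t^i(1-t)^{d-i}.$$
An \textit{order ideal} is a finite non-empty set of monomials that is closed under taking divisors.
Its \textit{degree sequence} lists the number of its monomials in each degree; trailing zeros are ignored.
An \textit{M-vector} is the degree sequence of an order ideal.

The following consequence of the $g$-theorem is the starting point of the subject \cite{BL2}.

\begin{theorem}[Billera, Lee]
\label{BL}
Let $(h_0,\dots,h_d)$ be the $h$-vector of a regular $(d-1)$-ball, and put $h_i=0$ for $i>d$.
Then $h_0=1$, $h_d=0$, and
$$(h_0-h_{d+k},\ h_1-h_{d+k-1},\ \dots,\ h_r-h_{d+k-r}),\qquad r=\lfloor (d+k-1)/2\rfloor,$$
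is an M-vector for $k=0,1,\dots,d+1$.
\end{theorem}

Billera and Lee conjectured the converse \cite[Conjecture 5.1]{BL2}.
It holds for $d\leq 4$ by work of Lee and Schmidt \cite{LS}, and Kolins \cite{Ko} showed that it fails for every $d\geq 6$.
For $d=5$, both papers realize all the vectors in question by simplicial balls,
and \cite{LS} obtains regular balls when $h_4=0$ or $h_4=h_1$.
As far as we know, the conjecture for $d=5$ has remained open since then.
Further necessary conditions on arbitrary balls were recently found by Grisales G\'omez, Murai and Novik \cite{GMN}.

To $\hvec=(h_0,\dots,h_d)\in\ZZ^{d+1}$ we attach two vectors $\cvec=(c_0,\dots,c_m)$ and $\gvec=(g_0,\dots,g_m)$ by
$$c_i=h_i-h_{i-1},\qquad g_i=h_i-h_{d-i},$$
where $h_{-1}=0$.
Together they determine $\hvec$, and $g_m=0$ when $d$ is even.
If $\hvec$ comes from a ball, then $\gvec$ is the $g$-vector of the boundary sphere.
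Our first result is the following. Homology is taken over $\FF_2$.

\begin{theorem}
\label{main}
For $\hvec\in\ZZ^{d+1}$ the following are equivalent.
\begin{itemize}
\item[(1)] $\hvec$ is the $h$-vector of a homology $(d-1)$-ball with induced boundary.
\item[(2)] $\hvec$ is the $h$-vector of a PL $(d-1)$-ball with induced boundary.
\item[(3)] There is an order ideal $\OO$ in two sets of variables $x_1,x_2,\dots$ and $y_1,y_2,\dots$
such that $\OO$ has degree sequence $\cvec$,
and the monomials of $\OO$ that involve only the $x$'s have degree sequence $\gvec$.
\end{itemize}
\end{theorem}

The \textit{theta vector} $(\theta_0,\dots,\theta_d)$ of a homology $(d-1)$-ball $B$ is defined by
$\theta_i=h_i(B)-h_i(\partial B)$, where $h_d(\partial B)=0$.
For these vectors Theorem \ref{main} takes a purely numerical form.

\begin{corollary}
\label{theta}
A vector $(\theta_0,\dots,\theta_d)\in\ZZ^{d+1}$ is the theta vector of a homology $(d-1)$-ball with induced boundary
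if and only if it is zero or satisfies the following conditions:
\begin{itemize}
\item[(1)] $\theta_0=0$, $\theta_1\geq 1$ and $\theta_i=\theta_{d-i}$ for all $i$.
\item[(2)] $(1,\theta_2-\theta_1,\dots,\theta_m-\theta_{m-1})$ is an M-vector.
\end{itemize}
\end{corollary}

Our second result concerns regular balls.

\begin{theorem}
\label{regular}
Let $\hvec\in\ZZ^{d+1}$.
\begin{itemize}
\item[(1)] If $\cvec$ and $\gvec$ are M-vectors and $g_i\leq c_i$ for all $i$, then $\hvec$ is the $h$-vector of a regular $(d-1)$-ball.
In particular, every homology ball with induced boundary has the face numbers of some regular ball.
\item[(2)] The conjecture of Billera and Lee is true for $d=5$.
Explicitly, $(1,h_1,h_2,h_3,h_4,0)$ is the $h$-vector of a regular $4$-ball if and only if
$(1,h_1-h_4,h_2-h_3)$ is an M-vector, $h_3\geq h_4\geq 0$ and $h_2\leq\binom{h_1+1}2$.
\end{itemize}
\end{theorem}

Some parts of these statements were known.
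For balls with induced boundary, the inequalities $g_i\leq c_i$ say that the theta vector is unimodal.
Athanasiadis \cite{At} deduced this from a Lefschetz theorem of Adiprasito and Yashfe \cite{AY}.
Condition (3) of Theorem \ref{main} is strictly stronger than the hypothesis of Theorem \ref{regular}(1).
For instance, $\hvec=(1,2,3,1,0)$ has $\cvec=(1,1,1)$ and $\gvec=(1,1,0)$, and (3) fails because no $y$ can occur.
Also, the vectors in Theorem \ref{regular}(1) were realized by simplicial balls in \cite{Ko}; what is new there is regularity.

The proof of necessity follows the method by which Murai \cite{Mu} characterized $h$-vectors of simplicial cell balls.
He cones off the boundary and studies, in an Artinian reduction of the resulting sphere,
the ideal of the interior faces and the ideal of the cone.
The product of these two ideals is zero, and he combines this fact with a lemma of Masuda to obtain parity conditions.
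We combine the same fact with the anisotropy theory of Papadakis and Petrotou \cite{PP} and Karu and Xiao \cite{KX},
which lets us cancel a linear form taken from the first ideal.

We do not characterize the $h$-vectors of all balls.
We also do not know whether every vector in Theorem \ref{main} belongs to a single ball that is regular and has induced boundary.

Section 2 proves that (1) implies (3) in Theorem \ref{main}.
Section 3 contains the constructions, which give the rest of Theorem \ref{main}, Corollary \ref{theta} and Theorem \ref{regular}.

\section{Proof of necessity}

We use standard facts on face rings, for which we refer to \cite[Chapter II]{St}.

Let $B$ be a homology $(d-1)$-ball.
Write $h_i=h_i(B)$ and $\partial h_i=h_i(\partial B)$, with $\partial h_{-1}=\partial h_d=0$.
The Dehn--Sommerville relations for balls (see \cite[Section 3]{Ko}) state that
\begin{equation}
\label{DS}
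\partial h_i-\partial h_{i-1}=h_i-h_{d-i}\qquad(0\leq i\leq d).
\end{equation}
Let $v$ be a new vertex. Then $S=B\cup(v*\partial B)$ is a homology $(d-1)$-sphere, and counting faces gives
\begin{equation}
\label{cone}
h_i(S)=h_i+\partial h_{i-1}.
\end{equation}

Let $K=\FF_2(a_{ij})$, where the $a_{ij}$ are indeterminates, $1\leq i\leq d$, and $j$ runs over the vertices of $S$.
We denote the variables of the face ring $K[S]$ by $z_j$, and put
$$\xi_i=\sum_j a_{ij}z_j,\qquad H=K[S]/(\xi_1,\dots,\xi_d).$$
The forms $\xi_i$ are a linear system of parameters for every $(d-1)$-dimensional subcomplex of $S$.
If such a subcomplex is Cohen--Macaulay, then the corresponding quotient of $H$ has its $h$-vector as Hilbert function.
Moreover, $H$ is Gorenstein: $\dim_K H_d=1$ and the product $H_k\times H_{d-k}\to H_d$ is a perfect pairing.

For a sequence $I=(i_1,\dots,i_r)$ of vertices, with repetitions allowed, let $z_I=z_{i_1}\cdots z_{i_r}$.
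When $r=d$, let
$$D_I=\frac{\partial^d}{\partial a_{1i_1}\cdots\partial a_{di_d}}.$$
The square root of a monomial that is not a square is defined to be $0$.
The next identity was conjectured in \cite{PP} and proved in \cite[Section 4]{KX}.

\begin{theorem}[Karu, Xiao]
\label{KX}
There is a $K$-linear isomorphism $W:H_d\to K$ such that
$$D_I\,W(z_J)=W\big(\sqrt{z_Iz_J}\big)^2$$
for all sequences $I$ and $J$ of length $d$.
\end{theorem}

In characteristic $2$, squaring is additive and $D_I$ commutes with multiplication by squares.
Expanding $f\in H_k$ in monomials, we therefore get
\begin{equation}
\label{square}
D_I\,W(f^2z_J)=W\big(f\sqrt{z_Iz_J}\big)^2
\end{equation}
whenever $I$ has length $d$ and $J$ has length $d-2k$.

Part (i) of the next lemma is the anisotropy theorem of \cite{PP}.
Part (ii) is proved by the same argument.

\begin{lemma}
\label{aniso}
Let $f\in H_k$, let $Y$ be a set of vertices of $S$, and let $\ell=\sum_{j\in Y}z_j$.
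\begin{itemize}
\item[(i)] If $2k\leq d$ and $f^2=0$, then $f=0$.
\item[(ii)] If $2k<d$ and $\ell f=0$, then $z_jf=0$ for all $j\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $f\neq0$. Then $W(fz_Jz_N)\neq 0$ for some sequences $J$ and $N$ of lengths $d-2k$ and $k$.
Choose $I$ with $z_I=z_Jz_N^2$.
By \eqref{square} we have $D_IW(f^2z_J)=W(fz_Jz_N)^2\neq0$, so $f^2\neq 0$.

(ii) Suppose $z_jf\neq0$ for some $j\in Y$.
Then $W(fz_jz_Jz_N)\neq0$ for some $J$ and $N$ of lengths $d-2k-1$ and $k$.
Choose $I$ with $z_I=z_jz_Jz_N^2$.
The monomial $z_Iz_iz_J$ is a square only for $i=j$, so \eqref{square} gives
$$D_IW(f^2\ell z_J)=\sum_{i\in Y}W\big(f\sqrt{z_Iz_iz_J}\big)^2=W(fz_jz_Jz_N)^2\neq0.$$
Hence $\ell f\neq0$.
\end{proof}

From now on we assume that $B$ has induced boundary.
Let $Y$ be the set of interior vertices of $B$, let $\ell=\sum_{j\in Y}z_j$, and consider the ideals
$$C=(z_j:j\in Y),\qquad L=(z_v)$$
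of $H$. No vertex of $Y$ is adjacent to $v$, so $CL=0$.

\begin{lemma}
\label{ideals}
\begin{itemize}
\item[(i)] $\dim_K(H/L)_i=h_i$ and $\dim_KC_i=h_{d-i}$ for all $i$.
\item[(ii)] $L$ is the annihilator of $C$ in $H$.
\item[(iii)] $C_k\cap L_k=0$ for $k\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting $v$ from $S$ leaves $B$, which gives the first formula in (i).
Since $\partial B$ is induced, deleting $Y$ from $S$ leaves $v*\partial B$.
This cone is Cohen--Macaulay of dimension $d-1$ and has the same $h$-numbers as $\partial B$.
By \eqref{cone} and \eqref{DS},
$$\dim_KC_i=h_i(S)-\partial h_i=h_i+\partial h_{i-1}-\partial h_i=h_{d-i}.$$

By duality, the annihilator of $C$ has dimension $h_i(S)-\dim_KC_{d-i}=h_i(S)-h_i$ in degree $i$.
This equals $\dim_KL_i$. As $CL=0$, (ii) follows.

Finally, an element of $C_k\cap L_k$ has square zero because $CL=0$.
Lemma \ref{aniso}(i) now gives (iii).
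\end{proof}

\begin{lemma}
\label{hilbert}
Let $U=H/(L+\ell H)$.
For $0\leq k\leq m$ we have
$$\dim_KU_k=c_k\qquad\text{and}\qquad\dim_K(U/CU)_k=g_k.$$
\end{lemma}

\begin{proof}
We claim that multiplication by $\ell$ from $(H/L)_{k-1}$ to $(H/L)_k$ is injective for $1\le k\leq m$.
Let $f\in H_{k-1}$ and suppose $\ell f\in L$.
Since $\ell\in C$, Lemma \ref{ideals}(iii) shows that $\ell f=0$.
By Lemma \ref{aniso}(ii), $f$ annihilates $C$.
So $f\in L$ by Lemma \ref{ideals}(ii), as claimed.
Thus $\dim_KU_k=h_k-h_{k-1}$.

Using $\ell\in C$ once more, we have $U/CU=H/(L+C)$.
By Lemma \ref{ideals}(i) and (iii), this ring has dimension $h_k-h_{d-k}$ in degree $k$.
\end{proof}

\begin{theorem}
\label{necessity}
The $h$-vector of a homology ball with induced boundary satisfies condition (3) of Theorem \ref{main}.
\end{theorem}

\begin{proof}
The ideal $CU$ is generated by linear forms.
Choose a basis $y_1,\dots,y_q$ of its degree one part and extend it by $x_1,\dots,x_p$ to a basis of $U_1$.
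Write
$$U/U_{>m}=K[x_1,\dots,x_p,y_1,\dots,y_q]/\mathfrak a.$$
Order the monomials first by total degree, then by degree in the $x$'s, and then lexicographically.
Let $\OO$ be the set of monomials outside the initial ideal of $\mathfrak a$.
It is an order ideal, and its degree sequence is $\cvec$ by Lemma \ref{hilbert}.

For a homogeneous polynomial $f$, let $\bar f$ be the result of setting all $y_j$ to zero.
The leading monomial of $f$ involves only the $x$'s exactly when $\bar f\neq0$, and in that case it is the leading monomial of $\bar f$.
Hence the monomials of $\OO$ in the $x$'s alone are the standard monomials of the ideal $\{\bar f:f\in\mathfrak a\}$ of $K[x_1,\dots,x_p]$.
They form a basis of $U/CU$ in degrees at most $m$, so their degree sequence is $\gvec$.
\end{proof}

\section{Proof of sufficiency}

All of our balls are obtained by removing a smaller ball from a sphere, as in \cite[Section 5]{Ko}.
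Two lemmas do most of the work.
\begin{itemize}
\item[(I)] Lemma \ref{ball} turns an order ideal in the $x$'s and $y$'s into a shellable ball.
It is a two-sided version of the balls of Billera and Lee \cite{BL1} and Kalai \cite{Ka}:
the $x$'s move pairs of vertices to the right and the $y$'s move them to the left.
\item[(II)] Lemma \ref{functionals} cuts out two nested Billera--Lee balls from one cyclic polytope in a compatible way.
\end{itemize}
Lemma \ref{ball} leads to Theorem \ref{main}, and Lemma \ref{functionals} to Theorem \ref{regular}.

Monomials of the same degree in $x_1,x_2,\dots$ are compared in the \textit{colex order}:
$u<u'$ if $u$ has the smaller exponent at the last variable where the two differ.
An order ideal in the $x$'s is \textit{compressed} if it is an initial segment of this order in each degree.
By Macaulay's theorem \cite[Section II.2]{St}, every M-vector is the degree sequence of a unique compressed order ideal.
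The same terms apply to the $y$'s.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{theta}}

\begin{definition}
Put $x_0=y_0=1$.
An order ideal $\OO$ in the $x$'s and $y$'s is \textit{shifted} if,
for every $j\geq1$, replacing a factor $x_j$ of a member by $x_{j-1}$, or a factor $y_j$ by $y_{j-1}$, again gives a member.
We write $\OO_x$ for the set of monomials of $\OO$ in the $x$'s alone.
\end{definition}

\begin{lemma}
\label{compress}
For every order ideal $\OO$ there is a shifted order ideal with the same number of monomials in each bidegree.
\end{lemma}

\begin{proof}
For a monomial $w$ in the $y$'s, let $\OO^w$ be the set of monomials $u$ in the $x$'s with $uw\in\OO$.
It is empty or an order ideal, and $\OO^w\subset\OO^{w'}$ whenever $w'$ divides $w$.
Replace every non-empty $\OO^w$ by the compressed order ideal with the same degree sequence.
The inclusions persist, so we obtain an order ideal with the same number of monomials in each bidegree.
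The same can be done with the roles of $x$ and $y$ exchanged.
Any such step that changes $\OO$ lowers the sum, over all members, of the colex positions of the $x$-part and the $y$-part.
So we reach an order ideal that is fixed by both steps, and it is shifted.
\end{proof}

Let $u$ be a monomial of degree at most $m$.
Record $-j$ for each factor $y_j$ and $j$ for each factor $x_j$, and add zeros until there are $m$ numbers.
Let $e_1\leq\dots\leq e_m$ be these numbers, and define
$$F(u)=\bigcup_{s=1}^m\{2s-1+e_s,\ 2s+e_s\}\subset\ZZ.$$
This is a union of $m$ disjoint pairs, and it determines $u$.
For a shifted order ideal $\OO$ of degree at most $m$, let $\Delta(\OO)$ be the complex with facets $F(u)$, $u\in\OO$, if $d$ is even,
and the cone over that complex if $d$ is odd.
The same apex is used for all $\OO$.

\begin{lemma}
\label{ball}
$\Delta(\OO)$ is a PL $(d-1)$-ball, and its $h$-vector is the degree sequence of $\OO$.
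\end{lemma}

\begin{proof}
It suffices to treat $d=2m$.
List the monomials of $\OO$ so that $\sum_s|e_s|$ weakly increases, and let
$$\res(u)=\{2s+e_s:e_s>0\}\cup\{2s-1+e_s:e_s<0\}.$$
We show that this order is a shelling with restriction faces $\res(u)$.

Suppose $e_s>0$, and let $r$ be the least index with $e_r=e_s$.
Lowering $e_r,\dots,e_s$ by one gives the sequence of an earlier monomial of $\OO$,
and the facet of that monomial contains $F(u)\setminus\{2s+e_s\}$.
Symmetrically, if $e_s<0$, then $F(u)\setminus\{2s-1+e_s\}$ lies in an earlier facet.

Next suppose $\res(u)\subset F(u')$, where $u'$ has the sequence $e'_1\leq\dots\leq e'_m$.
If $e_s>0$, then the numbers $2r+e_r$ for $r=s,\dots,m$ belong to $\res(u)$ and differ from each other by at least $2$.
They lie in $m-s+1$ different pairs of $F(u')$.
So the smallest of them lies in one of the first $s$ pairs, and $e_s\leq e_s'$.
Symmetrically, $e_s<0$ implies $e'_s\leq e_s$.
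Thus either $u'=u$ or $\sum_s|e'_s|>\sum_s|e_s|$, and no earlier facet contains $\res(u)$.

We have a shelling, and $\#\res(u)=\deg u$ gives the $h$-vector.
By Gale's evenness condition, $\Delta(\OO)$ is a proper subcomplex of the boundary of a cyclic $2m$-polytope whose vertices are labelled by a long interval of integers.
A shellable proper subcomplex of full dimension in a sphere is a PL ball \cite[Theorem 11.4]{Bj}.
\end{proof}

Let $\OO'\subset\OO$ be shifted order ideals, where $\OO$ has degree at most $m$ and $\OO'$ has degree less than $d/2$.
With a new vertex $w$, form the PL sphere
$$\Sigma=\partial\big(w*\Delta(\OO)\big)=\Delta(\OO)\cup\big(w*\partial\Delta(\OO)\big).$$
Let $T(\OO,\OO')$ be the complex generated by the facets of $\Sigma$ that are not in $\Delta(\OO')$.

\begin{lemma}
\label{complement}
$T=T(\OO,\OO')$ is a PL $(d-1)$-ball with $\partial T=T\cap\Delta(\OO')=\partial\Delta(\OO')$.
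The vectors $\cvec$ and $\gvec$ attached to $h(T)$ are the degree sequences of $\OO$ and $\OO'$.
\end{lemma}

\begin{proof}
The first statement is Newman's theorem on the complement of a PL ball in a PL sphere \cite[Corollary 3.13]{RS}.
Let $\alpha_i$ and $\beta_i$ be the numbers of monomials of degree $i$ in $\OO$ and $\OO'$.
Applying \eqref{DS} and \eqref{cone} to $\Delta(\OO)$, and using $\alpha_j=0$ for $j>m$, we get
$$h_{d-i}(\Sigma)=h_i(\Sigma)=\alpha_0+\dots+\alpha_i\qquad(0\leq i\leq m).$$
Removing the interior of $\Delta(\OO')$ subtracts its reversed $h$-vector \cite[Section 5]{Ko}, that is,
$h_i(T)=h_i(\Sigma)-\beta_{d-i}$ for all $i$.
Now $\beta_j=0$ for $j\geq d/2$.
So for $i\leq m$ we have $h_i(T)=\alpha_0+\dots+\alpha_i$ and $h_{d-i}(T)=h_i(T)-\beta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{necessity}.
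Assume (3). By Lemma \ref{compress} we may take $\OO$ to be shifted.
Then $\OO_x$ is shifted, and its degree is less than $d/2$ since $g_m=0$ for even $d$.
By Lemma \ref{complement}, $T=T(\OO,\OO_x)$ is a PL ball with $h(T)=\hvec$.

It remains to see that $\partial T$ is induced.
Let $\sigma$ be a face of $T$ whose vertices lie in $\partial T\subset\Delta(\OO_x)$.
Then $\sigma$ contains neither $w$ nor an integer $\leq0$.
Apart from the apex when $d$ is odd, $\sigma$ therefore lies in the positive part of $F(u)$ for some $u\in\OO$.
Let $u_x\in\OO_x$ be the $x$-part of $u$, and let $r$ be the degree of $u$ in the $y$'s.
The positive elements of the first $r$ pairs of $F(u)$ lie in $\{1,\dots,2r\}$, which is the union of the first $r$ pairs of $F(u_x)$.
The remaining pairs of $F(u)$ and $F(u_x)$ coincide.
Hence $\sigma\in T\cap\Delta(\OO_x)=\partial T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{theta}]
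Let $B$ be a homology ball with theta vector $(\theta_0,\dots,\theta_d)$.
By \eqref{DS} and the symmetry of $h(\partial B)$, we have $\theta_0=0$, $\theta_i=\theta_{d-i}$, and
$$\delta_i:=\theta_i-\theta_{i-1}=c_i-g_i\qquad(1\leq i\leq m).$$
If $B$ has induced boundary and $\OO$ is as in Theorem \ref{main},
then $\delta_i$ counts the monomials of degree $i$ in $\OO\setminus\OO_x$.
If $\delta_1=0$, then $\OO=\OO_x$ and the theta vector is zero.
Otherwise, for each $y_j\in\OO$, the monomials $u$ that satisfy $uy_j\in\OO$ and are free of $y_1,\dots,y_{j-1}$ form an order ideal.
Write these order ideals in pairwise disjoint sets of variables.
Their union has degree sequence $(1,\delta_2,\dots,\delta_m)$, which proves (2).

Conversely, suppose (1) and (2) hold.
Let $\OO'$ be the compressed order ideal in the $x$'s with degree sequence $(1,\delta_2,\dots,\delta_m)$.
Its degree is at most $m-1$.
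The order ideal
$$\OO=\OO'\cup y_1\OO'\cup\{y_2,\dots,y_{\theta_1}\}$$
is shifted and has $\OO_x=\OO'$.
As shown above, $T(\OO,\OO')$ has induced boundary, and its theta vector is the given one.
The zero vector comes from $\OO=\{1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{regular}}

Fix $N\geq1$ and put $n=d+N$ and $\varepsilon=d-2m$.
Let $V$ be the space of real polynomials of degree at most $d$.
Given real numbers $t_1<\dots<t_n$, let
$$\KK=\{p\in V:p(t_j)\geq0\text{ for }j=1,\dots,n\}.$$
This is the cone over the simple $d$-polytope dual to the cyclic polytope on the vertex set $\{1,\dots,n\}$.
Its extreme rays are spanned by the polynomials
$$p_G=\pm\prod_{i\in G}(t-t_i),$$
where $G$ runs over the facets of the cyclic polytope.
The sign is $+$ exactly when every $j\notin G$ is followed by an even number of elements of $G$.
These facets are the sets
$$G(u)=\{1,\dots,\varepsilon\}\cup\{i+\varepsilon:i\in F(u)\},$$
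where $u$ is a monomial of degree at most $m$ in $x_1,\dots,x_N$.
Facets with sign $-$ exist as well.
For a shifted order ideal $\OO$ of such monomials, we identify $\Delta(\OO)$ with the complex generated by the $G(u)$, $u\in\OO$.

For a single order ideal, the next lemma is the key step in \cite{BL1}.
Our proof uses their idea of rapidly growing parameters.

\begin{lemma}
\label{functionals}
Let $\OO'\subset\OO$ be compressed order ideals of degree at most $m$ in $x_1,\dots,x_N$.
There are $t_1<\dots<t_n$ and linear functionals $\varphi,\varphi'$ on $V$, non-zero on every $p_G$, such that
\begin{itemize}
\item[(i)] $\varphi(p_G)<0$ if and only if $G$ is a facet of $\Delta(\OO)$;
\item[(ii)] $\varphi'(p_G)<0$ if and only if $G$ is a facet of $\Delta(\OO')$;
\item[(iii)] $\varphi'-\varphi$ is positive on $\KK\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_i=(d+1)^i$ and $t_i=\tau^{\omega_i}$, where $\tau$ is large.
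For $1\leq k\leq m$ let $\mu_k=d-2k+1$.
If $\mu_k\notin G(u)$, then $e_{m-k+1}\geq1$.
So $\deg u\geq k$, and the last $k$ pairs of $G(u)$ lie above $\mu_k$.
In this case, let $u^{(k)}$ be the product of the $k$ factors of $u$ with the largest indices, and put
$$\val_k(u)=\sum_{i\in G(u)}\omega_{\max(i,\mu_k)}.$$
Then $p_{G(u)}(t_{\mu_k})/\tau^{\val_k(u)}$ tends to $1$ as $\tau\to\infty$.

We claim that $u^{(k)}<u'^{(k)}$ in the colex order implies $\val_k(u)<\val_k(u')$.
Let $s$ be the largest index with $e_s\neq e'_s$.
Then $s>m-k$ and $e_s<e'_s$.
The pairs with index above $s$ contribute equally to the two sums.
The element $i=\varepsilon+2s+e'_s$ of $G(u')$ exceeds $\mu_k$ and all the remaining elements of $G(u)$.
Since $d\,\omega_{i-1}<\omega_i$, the claim follows.

Let $\kappa_k$ be $\frac12$ plus the maximum of $\val_k(u)$ over all $u$ with $\mu_k\notin G(u)$ and $u^{(k)}\in\OO$,
where an empty maximum is $0$.
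As $\OO$ is compressed, the claim shows that, for $\mu_k\notin G(u)$,
we have $\val_k(u)<\kappa_k$ if $u^{(k)}\in\OO$ and $\val_k(u)>\kappa_k$ otherwise.
Define
$$\varphi(p)=-(\text{coefficient of $t^d$ in $p$})+\sum_{k=1}^m\tau^{-\kappa_k}p(t_{\mu_k}).$$
If $p_G$ has sign $-$, then $\varphi(p_G)\geq1$.
If $u\in\OO$, then every $u^{(k)}$ lies in $\OO$, so $\varphi(p_{G(u)})$ tends to $-1$.
If $u\notin\OO$ and $k=\deg u$, then $\mu_k\notin G(u)$ and $u^{(k)}=u$, so $\varphi(p_{G(u)})$ tends to $+\infty$.
Hence (i) holds for large $\tau$.

The same recipe for $\OO'$ gives numbers $\kappa'_k\leq\kappa_k$ and a functional $\varphi'$ satisfying (ii).
Then $\varphi'-\varphi$ is non-negative on $\KK$.
Adding a small positive multiple of $p\mapsto\sum_jp(t_j)$ to $\varphi'$ preserves (ii) and yields (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}(1)]
Let $\OO$ and $\OO'$ be the compressed order ideals with degree sequences $\cvec$ and $\gvec$.
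Then $\OO'\subset\OO$, and $\OO'$ has degree less than $d/2$.
Apply Lemma \ref{functionals} with $N=\max(c_1,1)$.
By (iii), the section
$$Q=\{p\in\KK:\varphi'(p)-\varphi(p)=1\}$$
is a simple $d$-polytope dual to the cyclic polytope.
The hyperplanes $\varphi=0$ and $\varphi'=0$ both cut $Q$, miss its vertices, and do not meet in $Q$.
Therefore
$$P=\{p\in Q:\varphi(p)\leq0\leq\varphi'(p)\}$$
is a simple $d$-polytope.
Label its facets $\varphi=0$ and $\varphi'=0$ by $w$ and $v$.

The vertices of $P$ are of three kinds.
Those that are vertices of $Q$ correspond to the facets of $\Delta(\OO)$ outside $\Delta(\OO')$.
Those on edges of $Q$ crossing $\varphi=0$ correspond to the facets of $w*\partial\Delta(\OO)$.
Those on edges crossing $\varphi'=0$ correspond to the facets of $v*\partial\Delta(\OO')$.
So deleting $v$ from the boundary complex of the dual of $P$ leaves $T(\OO,\OO')$.
This ball is thus regular, and its $h$-vector is $\hvec$ by Lemma \ref{complement}.

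The last assertion of (1) follows from Theorem \ref{main}, since $\OO_x$ is an order ideal contained in $\OO$.
\end{proof}

For the final proof we use two standard facts on regular triangulations of a finite point set in general position in $\mathbb R^4$; see \cite[Chapters 4 and 5]{DRS}.
First, the stellar subdivision of a regular triangulation at an unused point is regular.
Second, the height functions whose lower hull uses all the points form a convex set,
so a generic segment connects any two regular triangulations that use all the points by a sequence of flips through triangulations of the same kind.
Each of these flips replaces $j$ facets by $6-j$ facets with $2\leq j\leq4$, and so changes the number of edges by at most one.

\begin{proof}[Proof of Theorem \ref{regular}(2)]
The explicit conditions follow from the cases $k=0,2,6$ of Theorem \ref{BL}.
It is therefore enough to realize every $\hvec$ that satisfies them.
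Such an $\hvec$ has $0\leq g_1\leq h_1$ and
\begin{equation}
\label{range}
g_2+h_4\leq h_2\leq\binom{h_1+1}2.
\end{equation}
If $h_1=0$, take a simplex.
Otherwise let $N=h_1$, and let $\OO'$ be the compressed order ideal with degree sequence $(1,g_1,g_2)$.
Take $\varphi'$ from Lemma \ref{functionals}, applied with $\OO=\OO'$, and let $V'=\ker\varphi'$.

Since $\varphi'$ takes both signs on $\KK$, some $q\in V'$ is positive at all the $t_j$.
The functionals $p\mapsto p(t_j)/q(t_j)$ on $V'$ form a set $\mathcal A$ of $n=h_1+5$ points
in the $4$-dimensional affine space of functionals that take the value $1$ at $q$.
After a small perturbation of $\varphi'$, which preserves (ii), no non-zero element of $V'$ vanishes at five of the $t_j$.
Then $\mathcal A$ is in general position.

Choose $p_0\in V$ with $\varphi'(p_0)=1$, and give the $j$th point the height $\pm p_0(t_j)/q(t_j)$.
A set $G$ is a facet of the lower hull exactly when some positive multiple of $p_G$ lies in $\pm p_0+V'$.
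For the sign $-$ we obtain the triangulation $\Delta(\OO')$.
For the sign $+$ we obtain the triangulation $T^+$ generated by the other facets of the cyclic polytope.
Both are regular triangulations of $\mathcal A$.
In particular, every triangulation of $\mathcal A$ has the boundary $\partial\Delta(\OO')$.

By Lemma \ref{ball}, $h(\Delta(\OO'))=(1,g_1,g_2,0,0,0)$.
The last three entries vanish, so $\Delta(\OO')$ has no interior vertices or edges.
As the cyclic $5$-polytope has a complete graph, so does $T^+$.
Thus $T^+$ uses all $n$ points and
$$h_2(T^+)=\binom n2-4n+10=\binom{h_1+1}2.$$
On the other hand, $\Delta(\OO')$ omits $h_1-g_1=h_4$ points.
Insert them one at a time by stellar subdivisions.
Each insertion adds $(0,1,1,1,1,0)$ to the $h$-vector,
so we get a regular triangulation $T^-$ that uses all the points and has $h_2(T^-)=g_2+h_4$.

Along a sequence of flips from $T^-$ to $T^+$ as above, the second entry of the $h$-vector changes by at most one in each step.
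By \eqref{range}, some regular triangulation $T$ in this sequence has $h_1(T)=h_1$ and $h_2(T)=h_2$.
Its boundary has $g$-vector $(1,g_1,g_2)$, so \eqref{DS} gives $h_3(T)=h_2-g_2=h_3$ and $h_4(T)=h_1-g_1=h_4$.
Hence $h(T)=\hvec$.
\end{proof}

\end{document}
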